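\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Three-Term Recurrence for Hall--Littlewood Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The average of a Schur function over the orthogonal group is $1$ or $0$, according as the
indexing partition is even or not. Venkateswaran extended this to Hall--Littlewood polynomials,
with two extra parameters and on each component of the group; the answer is expressed through
Rogers--Szeg\H{o} polynomials. Her proof uses principal value integrals, three Pfaffian
evaluations, Gustafson's integral and a Pieri rule. We give a short proof that needs none of
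these. A single one-variable integral shows that the averages satisfy the Rogers--Szeg\H{o}
recurrence as the dimension varies. All four cases are handled at once, and the normalizations
come out of the same computation. We also give a short joint proof of the $q=0$ case of two
conjectures of Rains.
\end{abstract}

\maketitle

\section{Introduction}
The starting point for the subject is the following classical fact about Schur functions
(see \cite[Ch.~VII]{Mac}).
\begin{theorem}\label{classical}
Let $\lambda$ be a partition with at most $N$ parts. The Haar average of $s_\lambda$ over $O(N)$
is $1$ if every part of $\lambda$ is even, and $0$ if not. For $N$ even, the average over $Sp(N)$
is $1$ if every part of $\lambda$ occurs an even number of times, and $0$ if not.
\end{theorem}
Forrester and Rains \cite{FR} evaluated the orthogonal average with a characteristic polynomial
inserted. In another direction, Rains \cite{R} conjectured analogs of Theorem \ref{classical} for
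Macdonald polynomials, with Koornwinder densities in place of eigenvalue densities. Rains and
Vazirani \cite{RV} proved most of these conjectures by means of affine Hecke algebras.

Venkateswaran \cite{V} combined the two directions at the Hall--Littlewood level, $q=0$. Her main
identity \cite[Theorem 5.2]{V}, stated below as Theorem \ref{main}, evaluates the average of
\[
P_\lambda(z_1,\dots,z_N;t)\prod_{i=1}^N(1-\alpha z_i)(1-\beta z_i)
\]
against the $t$-deformed eigenvalue density of either component of $O(N)$. It contains the
orthogonal, symplectic and Kawanaka integrals, and she showed that it tends to a summation formula
of Warnaar \cite{W} as $N\to\infty$.

The proof in \cite{V} first treats $\beta=0$. The integral is split into principal value integrals
indexed by matchings, and these are evaluated and reassembled into a Pfaffian. There are three
Pfaffians, for $O^+(2n)$, $O^-(2n)$ and $O^+(2n+1)$. Their values are taken from \cite{FR}, and the
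normalizations from Gustafson \cite{G}. The parameter $\beta$ is then added by Warnaar's Pieri rule
argument. We know of no other proof of the full identity in the literature. The symplectic and
Kawanaka cases were reproved in \cite{V2} using spherical functions on $p$-adic symmetric spaces.
Rains and Warnaar \cite[Theorem 3.11]{RW} evaluate a different integral, at $t=0$ rather than $q=0$,
in terms of the same polynomials. The lattice model proofs of Chen and Ding \cite{CD} and of
Gavrilova and Korotkikh \cite{GK} concern Warnaar's sum and its extensions, rather than the integral.

In this paper we prove the identity by one induction on $N$, from the definitions alone. We expand
the Hall--Littlewood polynomial according to the variable that carries the largest part, and leave
the other $N-1$ variables symmetrized. Integrating out the chosen variable produces evaluations at
$1$, $-1$ and $0$. The first two are the same average over the two components of $O(N-1)$, and the
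third is the same average over a component of $O(N-2)$. The resulting relation is the
Rogers--Szeg\H{o} recurrence.

Two ideas here come from \cite{V}. One is to cancel the factors in the definition of $P_\lambda$
against the density, so that the integral in the leading variable localizes; our formula
\eqref{circle} is a symmetrized variant of \cite[Lemma 4.2]{V}. The other is to look for a
recurrence. A remark after \cite[Theorem 5.2]{V} says that for $O^+(2n)$ the direct method leads to
a recursion solved by Rogers--Szeg\H{o} polynomials, but that this does not readily carry over to
the other three cases. What we add is a recurrence that passes between the four cases. This is what
removes the matchings, the Pfaffians and the Pieri rule.

Section 2 fixes notation and proves the elementary facts that we need. Section 3 proves the main
identity, and Section 4 records its specializations. Section 5, which is independent of Sections 3
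and 4, treats Conjectures 3 and 5 of \cite{R} at $q=0$. Results of \cite{V} are numbered as in the
arXiv version.

\section{Background and Notation}
Throughout, $t,\alpha,\beta$ are complex numbers with $|t|<1$, and $dT$ is the Haar probability
measure on the unit torus in the variables of integration. We put
\[
[m]=\frac{1-t^m}{1-t},\qquad [m]!=[1][2]\cdots[m],\qquad \phi_m(t)=(1-t)(1-t^2)\cdots(1-t^m).
\]
A \emph{weight} is a sequence of integers $\lambda=(\lambda_1\ge\dots\ge\lambda_N)$, called its
parts. Partitions are regarded as weights by padding with zeros, and these zeros count as parts.
Let $m_i(\lambda)$ be the number of parts equal to $i$, and let
$v_\lambda(t)=\prod_{i\in\mathbb Z}[m_i(\lambda)]!$. We write $\lambda^{(1)}$ and $\lambda^{(2)}$
for $\lambda$ with its first part, or its first two parts, removed.

For a list of variables $Z=(z_1,\dots,z_N)$, the Hall--Littlewood polynomial \cite[Ch.~III]{Mac} is
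$P_\lambda(Z;t)=R_\lambda(Z)/v_\lambda(t)$, where
\begin{equation}\label{Rdef}
R_\lambda(Z)=\sum_{w\in S_N}w\Big(z_1^{\lambda_1}\cdots z_N^{\lambda_N}
\prod_{i<j}\frac{z_i-tz_j}{z_i-z_j}\Big),\qquad R_\emptyset=1.
\end{equation}
This is an antisymmetric Laurent polynomial divided by the Vandermonde determinant, so it is a
symmetric Laurent polynomial. For any list $Y$, put
\[
\Phi(x;Y)=\prod_{y\in Y}\frac{1-xy}{1-txy}.
\]
Grouping the terms of \eqref{Rdef} by the variable in first position gives the standard expansion
\begin{equation}\label{expand}
R_\lambda(Z)=\sum_{z\in Z}\frac{z^{\lambda_1}R_{\lambda^{(1)}}(Z\setminus z)}{\Phi(z^{-1};Z\setminus z)}.
\end{equation}
We also need the leading coefficient in a single variable, which is equally standard.

\begin{lemma}\label{lead}
Let $\mu$ be a nonempty weight and $k\ge\mu_1$ an integer. Then $x^kR_\mu(x^{-1},Y)$ is a polynomial
in $x$ with constant term $[m_k(\mu)]\,R_{\mu^{(1)}}(Y)$.
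\end{lemma}
\begin{proof}
Take the terms of \eqref{Rdef} with $x^{-1}$ in position $j$, multiply by $x^k$, and let $x\to0$.
The $j-1$ fractions linking $x^{-1}$ to earlier variables tend to $t$, and those linking it to later
variables tend to $1$. So the sum of these terms tends to $t^{j-1}R_{\mu^{(1)}}(Y)$ if $\mu_j=k$,
and to $0$ if $\mu_j<k$. Now sum over $j$, and note that a Laurent polynomial with a finite limit at
$0$ is a polynomial.
\end{proof}
In particular $R_{0^N}$, which is a polynomial of degree zero, equals $[N]R_{0^{N-1}}$. Thus
$R_{0^N}=[N]!$.

We use the Rogers--Szeg\H{o} polynomials (see \cite[Ch.~3]{A}) in the homogeneous form
\[
h_m(a,b)=\sum_{j=0}^m\frac{[m]!}{[j]!\,[m-j]!}\,a^{m-j}b^j .
\]
The usual polynomial is $H_m(z;t)=h_m(1,z)$. We have $h_0=1$ and, for $m\ge1$,
\begin{equation}\label{RS}
h_m=(a+b)h_{m-1}-ab(1-t^{m-1})h_{m-2},
\end{equation}
where the last term is absent for $m=1$. Indeed, $e(u)=\sum_m u^m/\phi_m(t)$ satisfies
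$(1-u)e(u)=e(tu)$. Hence $G(u)=e(au)e(bu)=\sum_m h_mu^m/\phi_m(t)$ satisfies
$(1-au)(1-bu)G(u)=G(tu)$, and comparing coefficients gives \eqref{RS}.

The Koornwinder density at $q=0$ is
\[
\tilde\Delta_K^{(n)}(a,b,c,d)=\frac1{2^nn!}\prod_{i=1}^n
\frac{1-x_i^{\pm2}}{(1-ax_i^{\pm1})(1-bx_i^{\pm1})(1-cx_i^{\pm1})(1-dx_i^{\pm1})}
\prod_{i<j}\frac{1-x_i^{\pm1}x_j^{\pm1}}{1-tx_i^{\pm1}x_j^{\pm1}},
\]
where a factor with $\pm$ in its exponents stands for the product over all choices of sign. For
$\epsilon=\pm1$, let $O^\epsilon(N)$ be the set of orthogonal $N\times N$ matrices of determinant
$\epsilon$. Its \emph{eigenvalue list} is
\[
Z=(x_1,x_1^{-1},\dots,x_n,x_n^{-1},E),\qquad N=2n+|E|,
\]
where $E$ is the unique subset of $\{1,-1\}$ with product $\epsilon$ and $|E|\equiv N\pmod 2$. The
only exception is $O^-(0)$, which is empty. The order of the entries of $Z$ will never matter. The
densities attached to the four cases are as follows; the constants $\kappa_E$ are for use in the proof.
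\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
\text{component}&E&\text{density }\Delta(Z)&\kappa_E\\ \hline
O^+(2n)&\emptyset&\tilde\Delta_K^{(n)}(1,-1,\sqrt t,-\sqrt t)&1\\
O^+(2n+1)&\{1\}&\tilde\Delta_K^{(n)}(t,-1,\sqrt t,-\sqrt t)&1/2\\
O^-(2n+1)&\{-1\}&\tilde\Delta_K^{(n)}(1,-t,\sqrt t,-\sqrt t)&1/2\\
O^-(2n+2)&\{1,-1\}&\tilde\Delta_K^{(n)}(t,-t,\sqrt t,-\sqrt t)&1/(2+2t)
\end{array}
\]

\section{The $\alpha,\beta$ Identity}
For a weight $\lambda$ and $k\in\{0,1\}$, let
\[
W_k(\lambda)=\prod_{i\equiv k\ (\mathrm{mod}\ 2)}h_{m_i(\lambda)}(1,\alpha\beta)
\prod_{i\not\equiv k\ (\mathrm{mod}\ 2)}h_{m_i(\lambda)}(-\alpha,-\beta).
\]

\begin{theorem}[{\cite[Theorem 5.2]{V}}]\label{main}
Let $N\ge1$ and $\epsilon=\pm1$, and let $Z$ be the eigenvalue list of $O^\epsilon(N)$. For every
weight $\lambda$ with $N$ parts,
\begin{equation}\label{maineq}
\frac1{\int\Delta(Z)\,dT}\int P_\lambda(Z;t)\prod_{z\in Z}(1-\alpha z)(1-\beta z)\,\Delta(Z)\,dT
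=\frac{[N]!}{v_\lambda(t)}\big(W_0(\lambda)+\epsilon W_1(\lambda)\big).
\end{equation}
\end{theorem}
To recover the four formulas as written in \cite{V}, use $h_m(1,\alpha\beta)=H_m(\alpha\beta;t)$ and
$h_m(-\alpha,-\beta)=(-\alpha)^mH_m(\beta/\alpha;t)$, and move the factors with $z\in E$ outside
the integral.

\begin{proof}
We rescale the density to $D(Z)=\kappa_E(1-t)^n\Delta(Z)$. In all four cases,
\[
D(Z)=\kappa_E\,\frac{(1-t)^n}{2^nn!}\prod_{i=1}^n\frac{\Phi(x_i;E)\Phi(x_i^{-1};E)}{1-tx_i^{\pm2}}
\prod_{i<j}\frac{1-x_i^{\pm1}x_j^{\pm1}}{1-tx_i^{\pm1}x_j^{\pm1}}.
\]
From this we read off the effect of removing a fixed eigenvalue $s\in E$, or a pair $x,x^{-1}$:
\begin{align}
D(Z)&=\tfrac12\,\Phi(s;Y)\,D(Y)&&\text{if }Z=(s,Y),\label{one}\\
D(Z)&=\frac{1-t}{2n}\,\frac{\Phi(x;Y)\Phi(x^{-1};Y)}{(1-tx^2)(1-tx^{-2})}\,D(Y)
&&\text{if }Z=(x,x^{-1},Y).\label{two}
\end{align}
(When $E=\{1,-1\}$, the product $\Phi(s;Y)$ in \eqref{one} contains the factor
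$\Phi(s;-s)=2/(1+t)$. This accounts for the last value of $\kappa_E$.)

Let $g(z)=(1-\alpha z)(1-\beta z)$ and $g(Z)=\prod_{z\in Z}g(z)$. For a weight $\lambda$ with any
number $N$ of parts, define
\[
J_\epsilon(\lambda)=\int R_\lambda(Z)\,g(Z)\,D(Z)\,dT,
\]
where $Z$ is the eigenvalue list of $O^\epsilon(N)$. Thus $J_+(\emptyset)=1$, and we set
$J_-(\emptyset)=0$.

\begin{claim}\label{recclaim}
Let $N\ge1$, and let $m$ be the multiplicity of $\lambda_1$ in $\lambda$. Then
\begin{equation}\label{rec}
J_\epsilon(\lambda)=\frac12\sum_{s=\pm1}s^{\lambda_1}g(s)\,J_{s\epsilon}(\lambda^{(1)})
-\alpha\beta(1-t^{m-1})\,J_\epsilon(\lambda^{(2)}),
\end{equation}
where the last term is absent for $m=1$.
\end{claim}

To prove the claim, substitute \eqref{expand} into $J_\epsilon(\lambda)$. This writes the integrand,
almost everywhere, as a sum over $z\in Z$.

First let $z=s\in E$. By \eqref{one}, the denominator in \eqref{expand} cancels. Since
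$Z\setminus s$ is the eigenvalue list of $O^{s\epsilon}(N-1)$, the term integrates to
$\frac12s^{\lambda_1}g(s)J_{s\epsilon}(\lambda^{(1)})$. This gives the summands of \eqref{rec} with
$s\in E$. If $n=0$ we are done, because the rest of the right side of \eqref{rec} is then a multiple
of $J_-(\emptyset)=0$.

Now let $z=x$, where $Z=(x,x^{-1},Y)$. The denominator in \eqref{expand} is
$\Phi(x^{-1};Y)(1-x^{-2})/(1-tx^{-2})$. By \eqref{two}, the term is therefore
\[
\frac{g(Y)D(Y)}{2n}\cdot\frac{F(x)}{x^2-1},\qquad\text{where}\quad
F(x)=\frac{1-t}{1-tx^2}\,\Phi(x;Y)\cdot x^2g(x)g(x^{-1})\cdot x^{\lambda_1}R_{\lambda^{(1)}}(x^{-1},Y).
\]
By Lemma \ref{lead}, $F$ is holomorphic in a neighborhood of the closed unit disk, and
\begin{equation}\label{values}
F(0)=\alpha\beta(1-t^{m-1})R_{\lambda^{(2)}}(Y),\qquad
F(s)=s^{\lambda_1}g(s)^2\,\Phi(s;Y)R_{\lambda^{(1)}}(s,Y)\quad(s=\pm1).
\end{equation}
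The term for $z=x^{-1}$ is obtained by inverting $x$. In the sum of the two terms the poles at
$\pm1$ cancel, and we have
\begin{equation}\label{circle}
\frac12\int_{|x|=1}\Big(\frac{F(x)}{x^2-1}+\frac{F(x^{-1})}{x^{-2}-1}\Big)\,dT
=\frac{F(1)+F(-1)}4-F(0).
\end{equation}
Indeed, for $F=x^j$ the integrand is the Laurent polynomial $(x^{j-1}-x^{1-j})/(x-x^{-1})$. Its
constant term is $-1$ for $j=0$, is $0$ for $j$ odd, and is $1$ for $j\ge2$ even, in agreement with
\eqref{circle}. It is bounded by $|j-1|$ on the circle, so we may sum over the Taylor series of $F$,
whose coefficients decay geometrically and uniformly in $Y$.

The $n$ pairs $x_i,x_i^{-1}$ contribute equally, so together they give
\[
\int\Big(\frac{F(1)+F(-1)}4-F(0)\Big)\,g(Y)D(Y)\,dT .
\]
We insert \eqref{values}. The term $-F(0)$ gives the last term of \eqref{rec}. If $s\in E$, then
$\Phi(s;Y)=0$ and so $F(s)=0$. If $s\notin E$, then $(s,Y)$ is the eigenvalue list of
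$O^{s\epsilon}(N-1)$, and $\Phi(s;Y)D(Y)=2D(s,Y)$ by \eqref{one}. So $F(s)/4$ gives
$\frac12s^{\lambda_1}g(s)J_{s\epsilon}(\lambda^{(1)})$. These are the remaining summands of
\eqref{rec}, and the claim is proved.

It remains to solve the recurrence. For $k\in\{0,1\}$, put $K_k=J_++(-1)^kJ_-$. Multiplying
\eqref{rec} by $\epsilon^k$ and summing over $\epsilon$ gives
\[
K_k(\lambda)=\frac{g(1)+(-1)^{\lambda_1+k}g(-1)}2\,K_k(\lambda^{(1)})
-\alpha\beta(1-t^{m-1})K_k(\lambda^{(2)}),\qquad K_k(\emptyset)=1.
\]
Let $(a,b)=(1,\alpha\beta)$ if $\lambda_1\equiv k\pmod2$, and $(a,b)=(-\alpha,-\beta)$ otherwise.
In both cases the first coefficient is $a+b$, and $\alpha\beta=ab$. Applying \eqref{RS} to the factor
$h_m(a,b)$ of $W_k(\lambda)$ with $i=\lambda_1$, we see that $W_k$ satisfies the same recurrence and
initial condition. Hence $K_k=W_k$, that is,
\[
J_\epsilon(\lambda)=\tfrac12\big(W_0(\lambda)+\epsilon W_1(\lambda)\big).
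\]
For $\lambda=0^N$ and $\alpha=\beta=0$ this says $[N]!\int D(Z)\,dT=\frac12$. The left side of
\eqref{maineq} is $J_\epsilon(\lambda)$ divided by $v_\lambda(t)\int D(Z)\,dT$, so the theorem follows.
\end{proof}

We remark that the last step evaluates $\int\Delta(Z)\,dT$ as $1/\big(2\kappa_E(1-t)^n[N]!\big)$.
These are the four cases of Gustafson's integral used for the orthogonal groups in \cite{V}. Also,
adding the identities for $\epsilon=1$ and $\epsilon=-1$ gives $2[N]!\,W_0(\lambda)/v_\lambda(t)$,
which is the formula for the full group \cite[Theorem 5.1]{V}.

\section{Special Cases}
The one-parameter identities, which come first in \cite{V}, are now a specialization.

\begin{corollary}[{\cite[Theorems 4.4--4.7]{V}}]
For $\beta=0$, the left side of \eqref{maineq} equals
\[
\frac{[N]!}{v_\lambda(t)}\Big((-\alpha)^{\#\{j:\ \lambda_j\text{ odd}\}}
+\epsilon\,(-\alpha)^{\#\{j:\ \lambda_j\text{ even}\}}\Big).
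\]
\end{corollary}
\begin{proof}
We have $h_m(a,0)=a^m$.
\end{proof}

The symplectic integral of \cite{RV}, and the integral corresponding to Kawanaka's identity
\cite{Ka}, follow by the substitutions used in \cite[Section 6]{V}.

\begin{corollary}[{\cite[Corollaries 6.3 and 6.4]{V}}]
Let $\lambda$ have $2n$ parts, and write $m_i=m_i(\lambda)$. Consider the average of
$P_\lambda(x_1,x_1^{-1},\dots,x_n,x_n^{-1};t)$ against a density normalized to have mass one.
\begin{enumerate}
\item For $\tilde\Delta_K^{(n)}(\sqrt t,-\sqrt t,0,0)$, the average is
$\phi_n(t^2)/\prod_i\phi_{m_i/2}(t^2)$ if every $m_i$ is even, and $0$ otherwise.
\item For $\tilde\Delta_K^{(n)}(1,\sqrt t,0,0)$, the average is
$\phi_{2n}(\sqrt t)/\prod_i\phi_{m_i}(\sqrt t)$.
\end{enumerate}
\end{corollary}
\begin{proof}
These densities are $g(Z)\Delta(Z)$ for $O^+(2n)$, with $\alpha=-1$ and with $\beta=1$ or
$\beta=-\sqrt t$ respectively. For $\alpha=-1$ we have $W_0=W_1=\prod_ih_{m_i}(1,-\beta)$. Dividing
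\eqref{maineq} by its case $\lambda=0^{2n}$, we find that the average is
\[
\frac{\phi_{2n}(t)}{h_{2n}(1,-\beta)}\prod_i\frac{h_{m_i}(1,-\beta)}{\phi_{m_i}(t)}.
\]
Induction using \eqref{RS} gives $h_{2r+1}(1,-1)=0$, $h_{2r}(1,-1)=\phi_{2r}(t)/\phi_r(t^2)$ and
$h_m(1,\sqrt t)=\phi_m(t)/\phi_m(\sqrt t)$.
\end{proof}

\section{Two Further Vanishing Results}
We finish with Conjectures 3 and 5 of \cite{R} at $q=0$, which were first proved in \cite{V}. The
contour and the residues below are the ones used there. With \eqref{expand} and Lemma \ref{lead}
there is no need to follow individual permutations, and the two cases can be treated together.

Let $0\le m\le n$ and $N=m+n$. We consider two densities in $x_1,\dots,x_m,y_1,\dots,y_n$:
\begin{align*}
\text{(a)}\quad\Delta_{m,n}&=\frac1{m!\,n!}\prod_{i\ne j}\frac{1-x_i/x_j}{1-tx_i/x_j}
\prod_{i\ne j}\frac{1-y_i/y_j}{1-ty_i/y_j},\\
\text{(b)}\quad\Delta_{m,n}&=\frac1{(n!)^2}\,
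\frac{\prod_{i\ne j}(1-x_i/x_j)(1-y_i/y_j)}{\prod_{i,j}(1-tx_i/y_j)(1-ty_j/x_i)},
\qquad\text{with }m=n.
\end{align*}
For a partition $\mu$ with $l$ nonzero parts, let $\mu\bar\mu$ be the weight
$(\mu_1,\dots,\mu_l,0,\dots,0,-\mu_l,\dots,-\mu_1)$ with $N$ parts, and let
$v_{\mu+}(t)=\prod_{i\ge1}[m_i(\mu)]!$.

\begin{theorem}[{\cite[Theorems 8.1 and 8.2]{V}}]
Let $\lambda$ be a weight with $N$ parts. The average
\[
\frac1{\int\Delta_{m,n}\,dT}\int P_\lambda(x_1,\dots,x_m,y_1,\dots,y_n;t)\,\Delta_{m,n}\,dT
\]
is zero unless $\lambda=\mu\bar\mu$ for a partition $\mu$ with $l\le m$ nonzero parts. In that case
it equals
\[
\textup{(a)}\quad\frac{\prod_{i=0}^{l-1}(1-t^{m-i})(1-t^{n-i})}{(1-t)^l\,v_{\mu+}(t)},\qquad\qquad
\textup{(b)}\quad\frac{\prod_{i=0}^{l-1}(1-t^{2(n-i)})}{(1-t)^l\,v_{\mu+}(t)}.
\]
\end{theorem}

\begin{proof}
Put $I_{m,n}(\lambda)=\int R_\lambda\Delta_{m,n}\,dT$ and $M_{m,n}=\int\Delta_{m,n}\,dT$. Let
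$\gamma=1-t$ in case (a) and $\gamma=1/(1-t)$ in case (b). By \eqref{Rdef}, inverting all variables
sends $R_\lambda$ to $R_{\lambda^*}$, where $\lambda^*=(-\lambda_N,\dots,-\lambda_1)$. Hence
$I_{m,n}(\lambda)=I_{m,n}(\lambda^*)$.

\begin{claim}
Let $N\ge1$ and $\lambda_1+\lambda_N\ge0$, and in case (a) assume $\lambda\ne0^N$. If $m=0$, then
$I_{m,n}(\lambda)=0$. Otherwise
\[
I_{m,n}(\lambda)=\gamma\,\big[m_{-\lambda_1}(\lambda^{(1)})\big]\,
I_{m-1,n-1}(\lambda_2,\dots,\lambda_{N-1}).
\]
\end{claim}

Fix $r>1$ with $r|t|<1$, and scale all the $y_j$ simultaneously to the circle of radius $r$. No pole
is crossed, so the integral is unchanged. Now substitute \eqref{expand}. In the term with $z=y_1$,
the factors involving $y_1$ combine to
\begin{equation}\label{yfactor}
\text{(a)}\quad y_1^{\lambda_1}\prod_{j>1}\frac{1-y_1/y_j}{1-ty_1/y_j}\prod_i\frac{y_1-tx_i}{y_1-x_i},
\qquad
\text{(b)}\quad y_1^{\lambda_1+1}\,\frac{\prod_{j>1}(1-y_1/y_j)(y_1-ty_j)}{\prod_i(1-ty_1/x_i)(y_1-x_i)}.
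\end{equation}
By the hypotheses on $\lambda$, this vanishes at $y_1=0$. Its only poles in $|y_1|\le r$ are at the
points $x_i$. The term with $z=x_1$ has the same form with the two sets of variables exchanged. It
has no poles in $|x_1|\le1$, so it integrates to zero, as does each term with $z=x_i$.

We are left with the $mn$ residues at $y_j=x_i$, which contribute equally. Let
$Y=(x_2,\dots,x_m,y_2,\dots,y_n)$. Divide \eqref{yfactor} by $y_1$, take the residue at $y_1=x_1$,
and restore the other factors. In both cases the result is
\[
\frac{\gamma}{mn}\,\Delta_{m-1,n-1}(Y)\cdot x_1^{\lambda_1}R_{\lambda^{(1)}}(x_1,Y)
\prod_{w\in Y}\frac{1-x_1/w}{1-tx_1/w}.
\]
Since $\lambda_1\ge-\lambda_N$, Lemma \ref{lead} applies to the weight $(\lambda^{(1)})^*$ with
$k=\lambda_1$. It shows that $x_1^{\lambda_1}R_{\lambda^{(1)}}(x_1,Y)$ is a polynomial in $x_1$ with
constant term $[m_{-\lambda_1}(\lambda^{(1)})]\,R_{(\lambda_2,\dots,\lambda_{N-1})}(Y)$. So
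integrating in $x_1$ amounts to setting $x_1=0$, and the claim follows.

By the claim and the symmetry $\lambda\mapsto\lambda^*$, the integral vanishes unless
$\lambda_1+\lambda_N=0$. Removing the outer parts repeatedly, we see that it vanishes unless
$\lambda=\mu\bar\mu$ with $l\le m$, and that
\[
I_{m,n}(\mu\bar\mu)=\gamma^l\,v_{\mu+}(t)\,[N-2l]!\,M_{m-l,n-l}.
\]
Since $v_{\mu\bar\mu}(t)=v_{\mu+}(t)^2[N-2l]!$, the average is
$\gamma^lM_{m-l,n-l}/\big(v_{\mu+}(t)M_{m,n}\big)$.

Finally we compute the masses. In case (b), the claim with $\lambda=0^{2n}$ gives
$M_{n,n}=M_{n-1,n-1}/(1-t^{2n})$. In case (a), take $m=0$ and $\lambda=0^n$. Then \eqref{yfactor} is
holomorphic in the disk and equals $1$ at $y_1=0$, so $I_{0,n}(0^n)=I_{0,n-1}(0^{n-1})=\dots=1$.
Thus $M_{0,n}=1/[n]!$, and $M_{m,n}=M_{0,m}M_{0,n}=1/([m]!\,[n]!)$. Substituting these values gives
the two formulas.
\end{proof}

\begin{thebibliography}{Mac}

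\bibitem[A]{A} G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem[CD]{CD} K. Chen and X.-M. Ding, \emph{Two-parameter Littlewood identities and half-space
Yang--Baxter random fields for stable spin Hall--Littlewood symmetric functions}, arXiv:2106.12557.

\bibitem[FR]{FR} P. J. Forrester and E. M. Rains, \emph{Symmetrized models of last passage
percolation and non-intersecting lattice paths}, J. Stat. Phys. \textbf{129} (2007), 833--855.

\bibitem[GK]{GK} S. Gavrilova and S. Korotkikh, \emph{Reflection equations and Littlewood identities
for spin Hall--Littlewood and $q$-Whittaker functions}, arXiv:2610.36644.

\bibitem[G]{G} R. A. Gustafson, \emph{A generalization of Selberg's beta integral}, Bull. Amer.
Math. Soc. \textbf{22} (1990), 97--105.

\bibitem[Ka]{Ka} N. Kawanaka, \emph{On subfield symmetric spaces over a finite field}, Osaka J.
Math. \textbf{28} (1991), 759--791.

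\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford
University Press, 1995.

\bibitem[R]{R} E. M. Rains, \emph{$BC_n$-symmetric polynomials}, Transform. Groups \textbf{10}
(2005), 63--132.

\bibitem[RV]{RV} E. M. Rains and M. Vazirani, \emph{Vanishing integrals of Macdonald and Koornwinder
polynomials}, Transform. Groups \textbf{12} (2007), 725--759.

\bibitem[RW]{RW} E. M. Rains and S. O. Warnaar, \emph{Bounded Littlewood identities}, Mem. Amer.
Math. Soc. \textbf{270} (2021); arXiv:1506.02755.

\bibitem[V]{V} V. Venkateswaran, \emph{Vanishing integrals for Hall--Littlewood polynomials},
Transform. Groups \textbf{17} (2012), 259--302; arXiv:1011.4734.

\bibitem[V2]{V2} V. Venkateswaran, \emph{A $p$-adic interpretation of some integral identities for
Hall--Littlewood polynomials}, arXiv:1407.3755.

\bibitem[W]{W} S. O. Warnaar, \emph{Rogers--Szeg\H{o} polynomials and Hall--Littlewood symmetric
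functions}, J. Algebra \textbf{303} (2006), 810--830; arXiv:0708.3110.

\end{thebibliography}

\end{document}
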